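\documentclass[11pt,a4paper]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=24mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\newcommand\ip[1]{\langle #1\rangle}

\begin{document}

\title{Sums of Generating Sets in $\Z_2^n$, One Hyperplane at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $A$ affinely generates $\Z_2^n$ and that $B$ is non-empty.
A theorem of Even-Zohar bounds $|A+B|$ from below in terms of $|A|$ and $|B|$,
with equality for Hamming balls of cosets. We give a short, self-contained proof.
After pushing $A$ toward one fixed hyperplane, we find that its part in the hyperplane
is generating and dense enough for induction. The step is completed by Pascal's rule and concavity.

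The same induction proves Even-Zohar's second theorem,
which determines the optimal constant $F(K)$ in the Freiman--Ruzsa theorem in $\Z_2^n$ for every $K$.
\end{abstract}

\section{Introduction}

A basic question of additive combinatorics is how small the sumset
$A+B=\{a+b \mid a\in A,\ b\in B\}$ can be when $|A|$ and $|B|$ are prescribed.
In $\Z_2^n$ the minimum is reached by packing the two sets into as small a subgroup as possible,
see~\cite{bollobas_leader}. The problem changes when this is forbidden.
Write $\ip{A}$ for the \emph{affine span} of $A$, the least coset of a subgroup that contains it,
and call $A\subseteq G$ \emph{affinely generating} if $\ip{A}=G$.

Two earlier results suggest what to expect. Let $D_k^t\subseteq\Z_2^t$ be the Hamming ball
of vectors with at most $k$ non-zero coordinates.
When $A$ is the affine basis $D_1^n$, minimizing $|A+B|$ is the vertex-isoperimetric problem in the cube,
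where Harper~\cite{harper} showed that Hamming balls are optimal.
Lev~\cite{lev} determined how dense a generating set must be for a given number of its copies to add up to the group,
and there the extremal sets include $D_1^t\times\Z_2^{n-t}$.
The main theorem of Even-Zohar~\cite{ez} brings these two phenomena together.

\begin{thm}[Even-Zohar]\label{AB}
Let $A,B\subseteq G=\Z_2^n$, where $\ip{A}=G$, $|A|\le\frac34|G|$ and $B\ne\varnothing$.
Let $t$ be the largest positive integer with $|A|\le\frac{t+1}{2^t}|G|$, and write
$$ \frac{|B|}{|G|}=\frac{\binom t0+\binom t1+\dots+\binom tk+w\binom{t-1}{k}}{2^t} $$
with an integer $0\le k<t$ and $w\in[-1,1]$. Then
$$ \frac{|A+B|}{|G|}\ge\frac{\binom t0+\binom t1+\dots+\binom t{k+1}+w\binom{t-1}{k+1}}{2^t}. $$
For $w=0$, equality holds with $A=D_1^t\times\Z_2^{n-t}$ and $B=D_k^t\times\Z_2^{n-t}$.
\end{thm}

The case $A=B$ is the subject of the Freiman--Ruzsa theorem~\cite{ruzsa},
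which bounds $|\ip{A}|/|A|$ in terms of $|A+A|/|A|$.
Ruzsa's estimate was lowered by Green and Ruzsa~\cite{green_ruzsa}, Sanders~\cite{sanders},
Green and Tao~\cite{green_tao} and Konyagin~\cite{konyagin}, before the exact answer was found in~\cite{ez}.
To state it, put
$$ K_t=\frac{t^2+t+2}{2t+2}=\frac t2+\frac1{t+1},\qquad L_t=\frac{t^2+t+1}{2t}, $$
so that $1=K_1<K_2<\cdots$.

\begin{thm}[Even-Zohar]\label{FK}
Given $K\ge1$, let $t\ge1$ be the integer with $K_t\le K<K_{t+1}$.
Every non-empty $A\subseteq\Z_2^n$ with $|A+A|\le K|A|$ satisfies $|\ip{A}|\le F(K)|A|$, where
$$ F(K)=\frac{2^{t+1}}{N}\cdot K,\qquad
N=\begin{cases} t^2+t+2 & \text{if } K<L_t,\\ t^2+t+1 & \text{if } K\ge L_t.\end{cases} $$
For no $K$ can this constant be lowered, and $F(K)=\Theta(4^K/K)$.
\end{thm}

Our contribution is a simpler proof of both theorems.
The argument in~\cite{ez} applies lexicographic compressions along coordinate subspaces of all dimensions,
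and describes the coset structure of the resulting sets.
It then derives Theorem~\ref{AB} from an isoperimetric inequality for families of downsets
under an antichain condition, which is proved by shifting.
Theorem~\ref{FK} requires a separate minimization of sums of the Hopf--Stiefel function over integer partitions.
We need none of these steps, and we invoke no outside result.
Both theorems follow by induction from one observation about a hyperplane, Lemma~\ref{half}.

\emph{Compression} enters only in its simplest form, on pairs of points.
Its use for sumsets follows Bollob\'as and Leader~\cite{bollobas_leader} and Green and Tao~\cite{green_tao}.
The idea of compressing for as long as the affine span survives is Even-Zohar's~\cite{ez}.
Closest to our version are the compressions along arbitrary lines, which Even-Zohar and Lovett~\cite{ez_lovett}
used to bound $|A+A|$ in $\Z_p^n$. They keep an affine basis and a lexicographic order,
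and arrive at a global description of the compressed set as in~\cite{ez}.
We keep only a hyperplane, and extract only what one induction step needs.

\emph{Isoperimetric inequalities} in the cube are often proved by cutting it in two and checking a numerical inequality,
as in the work of Talagrand~\cite{talagrand} and Bobkov~\cite{bobkov}.
Our treatment of $B$ has the same two cases, balanced and unbalanced halves,
as the proof of an approximate Harper inequality by Christofides, Ellis and Keevash~\cite[Section~2]{cek}.
We run this argument with the exact binomial profile, directly on $A+B$.

\textbf{Overview:}
Section~\ref{tools} defines the compressions and proves the hyperplane lemma.
Theorem~\ref{FK} is deduced in Section~\ref{same}, and Theorem~\ref{AB} in Section~\ref{different}.
These two sections are independent of each other.

\section{Tools}\label{tools}

Let $G=\Z_2^n$. When $n\ge1$, we fix a subgroup $W$ of index $2$. For $X\subseteq G$, write
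$$ X_0=X\cap W,\qquad X_1=X\setminus W,\qquad \mu(X)=\frac{|X|}{|G|},\qquad \nu(X)=\frac{|X|}{|W|}. $$
Thus $2\mu(X)=\nu(X_0)+\nu(X_1)$.

\subsection{Compressions toward a Hyperplane}

A vector $v\notin W$ partitions $G$ into \emph{lines} $\{x,x+v\}$, each with exactly one point in $W$.
The \emph{compression} $C_v(X)$ is obtained from $X$ by moving each $x\in X_1$ to $x+v$,
unless $x+v$ already belongs to $X$. In particular $|C_v(X)|=|X|$.
The first part of the next lemma is standard, cf.~\cite{green_tao,ez_lovett}.

\begin{lemma}[Sums and spans]\label{comp}
Let $A,B\subseteq G$ and $v\notin W$.
\begin{itemize}
\item[(1)] $C_v(A)+C_v(B)\subseteq C_v(A+B)$.
\item[(2)] If $\ip{A}=G$ and $v\in A_0+A_1$, then $\ip{C_v(A)}=G$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $a\in C_v(A)$ and $b\in C_v(B)$ lie on the lines $P$ and $Q$.
Then $A$ meets $P$ and $B$ meets $Q$, so $A+B$ meets the line $P+Q$.
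If $a,b\in W$, then $a+b$ is the point of this line in $W$, and so it lies in $C_v(A+B)$.
Otherwise, say $a\notin W$. Then $P\subseteq A$, so all of $P+Q$ lies in $A+B$, and hence in $C_v(A+B)$.

(2) By the choice of $v$, the set $A$ contains a line, which remains in $C_v(A)$.
The coset $\ip{C_v(A)}$ is therefore invariant under translation by $v$,
and it contains $C_v(A)+\{0,v\}\supseteq A$.
\end{proof}

Call $A$ \emph{$W$-compressed} if $C_v(A)=A$ for every $v\in A_0+A_1$.
If an affinely generating set $A$ fails this condition at some $v$, replace $(A,B)$ by $(C_v(A),C_v(B))$.
By Lemma~\ref{comp}, this keeps $|A|$, $|B|$ and $\ip{A}$, and does not increase $|A+B|$.
It increases $|A_0|$, so it can be repeated only finitely often. If $A=B$, the two sets stay equal.
Hence, \emph{in bounding $|A+B|$ or $|A+A|$ from below, we may assume that $A$ is $W$-compressed}.

\subsection{The Part inside the Hyperplane}

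\begin{lemma}[Hyperplane lemma]\label{half}
Let $A$ be $W$-compressed, with $\ip{A}=G$.
\begin{itemize}
\item[(1)] $A_1\ne\varnothing$ and $\ip{A_0}=W$.
\item[(2)] If $t\ge1$ and $j\le2t$ are integers and $\mu(A)>j/2^{t+1}$, then $\nu(A_0)\ge j/2^t$.
\end{itemize}
\end{lemma}

\begin{proof}
Both $A_0$ and $A_1$ are non-empty, since $\ip{A}=G$.
Take $x\in A_0$ and $y,z\in A_1$. The compression $C_{x+y}$ does not move $z$, so $x+y+z\in A_0$.
Thus, if $H\subseteq W$ is the subgroup generated by $A_1+A_1$, then
\begin{center}
$A_0$ is a union of $H$-cosets, and $A_1$ lies in a single $H$-coset.
\end{center}

(1) The span $\ip{A_0}$ is a coset of a subgroup $U$ with $H\subseteq U\subseteq W$.
So $A$ is covered by two $U$-cosets, whose union is a coset of a subgroup of size $2|U|$. This forces $U=W$.

(2) Let $\nu(H)=2^{-d}$. If $d\ge t$, then $\nu(A_0)$ and $j/2^t$ are both integer multiples of $2^{-d}$,
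and the claim follows from
$$ \nu(A_0)=2\mu(A)-\nu(A_1)>\frac j{2^t}-\frac1{2^d}. $$
Suppose $d<t$. By (1), the image of $A_0$ affinely generates $W/H\cong\Z_2^d$, so it has at least $d+1$ elements.
As $(d+1)/2^d$ is non-increasing over the integers $d\ge0$,
\[ \nu(A_0)\ge\frac{d+1}{2^d}\ge\frac t{2^{t-1}}\ge\frac j{2^t}. \qedhere \]
\end{proof}

\begin{rmk*}
The compression $C_v$ replaces $(A_0,A_1)$ by $\bigl(A_0\cup(A_1+v),\,A_1\cap(A_0+v)\bigr)$.
This is Dyson's transform~\cite{dyson}, applied to the two halves of one summand,
and it is classical that the transform stops at a periodic set.
Sets consisting of full cosets and one partial coset also occur in the work of Even-Zohar and Lev~\cite{ez_lev}
on the range $|A+B|<|A|+|B|$, where they come from Kemperman's structure theory.
\end{rmk*}

\section{The Freiman--Ruzsa Constant of \texorpdfstring{$\Z_2^n$}{Z2n}}\label{same}

We first bound the density of $A+A$ in terms of that of $A$, and then read off $F(K)$.

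\subsection{A Lower Bound on \texorpdfstring{$|A+A|$}{|A+A|}}

The following is the sharp estimate that is obtained in~\cite[Section~3.3]{ez} by means of integer partitions.

\begin{prop}\label{double}
Let $t\ge1$ and $0\le s\le t$ be integers, and let $\ip{A}=G$. Then
$$ \mu(A)>\frac{2t+1-s}{2^{t+1}}\quad\Longrightarrow\quad \mu(A+A)\ge\frac{t^2+t+2-\binom s2}{2^{t+1}}. $$
\end{prop}

\begin{proof}
We use induction on $t$, for all $n$ at once. The case $s=0$ follows from the case $s=1$, so let $s\ge1$.
If $\mu(A)>\frac12$, then $A$ meets each of its translates, and $A+A=G$.
This suffices, because $t^2+t+2=2|D_2^t|\le2^{t+1}$, and it settles the cases $t=1$ and $n=0$.

Now let $t\ge2$ and $n\ge1$, and assume that $A$ is $W$-compressed.
Lemma~\ref{half} with $j=2t+1-s$ gives $\ip{A_0}=W$ and $\nu(A_0)\ge(2t+1-s)/2^t$.
So the induction hypothesis for $(t-1,s-1)$ applies to $A_0$ in $W$.
The set $A+A$ contains $A_0+A_0$ inside $W$, and a translate of $A_0$ outside $W$, since $A_1\ne\varnothing$. Hence
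\[ 2^{t+1}\mu(A+A)\ge\left(t^2-t+2-\binom{s-1}2\right)+(2t+1-s)=t^2+t+2-\binom s2. \qedhere \]
\end{proof}

\subsection{The Value of \texorpdfstring{$F(K)$}{F(K)}}

\begin{proof}[Proof of Theorem~\ref{FK}]
After translating $A$ and passing to a subgroup, we may assume $\ip{A}=G$.
Since $K\mu(A)\ge\mu(A+A)$, the upper bound will follow from
\begin{equation}\label{goal}
\mu(A+A)\ge N/2^{t+1}.
\end{equation}
Choose $r\ge1$ with $(r+2)/2^{r+1}<\mu(A)\le(r+1)/2^r$, and then the integer $0\le s<r$ with
$$ 2r+1-s<2^{r+1}\mu(A)\le2r+2-s. $$
By Proposition~\ref{double},
\begin{equation}\label{ratio}
K\;\ge\;\frac{r^2+r+2-\binom s2}{2r+2-s}\;=\;\frac{r+1}2+\frac{1+\frac{s-2}2(r-s)}{(r+2)+(r-s)}.
\end{equation}
The middle expression is at least $K_r$, because $\binom s2\le sK_r$.
If $s\ge3$, then the last fraction is at least $1/(r+2)$, so $K\ge K_{r+1}$.
As $K<K_{t+1}$, either $r<t$, or $r=t$ and $s\le2$.

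If $(r,s)=(t,2)$, then \eqref{ratio} reads $K\ge L_t$, and Proposition~\ref{double} for $(t,2)$ gives~\eqref{goal}.
In all other cases $\mu(A)>2t/2^{t+1}$, and Proposition~\ref{double} for $(t,1)$ gives~\eqref{goal}.

For sharpness we use the examples of~\cite{ruzsa,ez}.
If $K<L_t$, let $S=D_1^t\times\Z_2$, so that $|S|=2t+2$ and $S+S=D_2^t\times\Z_2$.
If $K\ge L_t$, then $t\ge2$ since $L_1>K_2$, and we remove from this $S$ the points $(e_1,1)$ and $(e_2,1)$,
where $e_i$ are the unit vectors. The sumset loses only the point $(e_1+e_2,1)$.
In both cases $\ip{S}=\Z_2^{t+1}$ and $|S+S|=N\le K|S|$. For large $\ell$,
$$ t+\ell+2\le\lceil 2^\ell N/K\rceil\le2^\ell|S|, $$
so $S\times\Z_2^\ell$ has a subset $A$ of size $\lceil2^\ell N/K\rceil$ that contains an affine basis of $\Z_2^{t+1+\ell}$.
Then $|A+A|\le2^\ell N\le K|A|$, and $|\ip{A}|/|A|\to2^{t+1}K/N$ as $\ell\to\infty$.

Finally, $t/2<K<t/2+1$ and $N=\Theta(t^2)$, so $F(K)=\Theta(4^K/K)$.
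\end{proof}

\section{Sums of Two Different Sets}\label{different}

We express the bound of Theorem~\ref{AB} as a concave function of $\mu(B)$,
and prove the numerical inequality that carries it through the induction.

\subsection{A Two-Point Inequality}

For an integer $m\ge0$, let $b_m\colon\R\to[0,1]$ be the linear interpolation of the densities of Hamming balls:
$$ b_m(k+p)=\frac1{2^m}\left(\sum_{i<k}\binom mi+p\binom mk\right),\qquad k\in\Z,\quad 0\le p\le1. $$
Here $\binom mi=0$ unless $0\le i\le m$.
The function $b_m$ is $0$ for $x\le0$, is $1$ for $x\ge m+1$, and increases strictly in between.
For $m\ge1$, Pascal's rule says that
\begin{equation}\label{pascal}
2b_m(x)=b_{m-1}(x)+b_{m-1}(x-1).
\end{equation}
Define $f_m\colon[0,1]\to[0,1]$ by increasing the radius by one:
$$ f_m(b_m(x))=b_m(x+1),\qquad 0\le x\le m+1. $$
For example, $f_0\equiv1$. The function $f_m$ is continuous and piecewise linear,
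with successive slopes $\binom m{k+1}/\binom mk=\frac{m-k}{k+1}$ for $k=0,\dots,m$.
It is therefore non-decreasing and concave. Moreover,
\begin{equation}\label{shift}
f_m(b_m(x))\ge b_m(x+1)\qquad\text{for all } x\in\R,
\end{equation}
since the left-hand side is $b_m(1)$ for $x<0$, and is $1$ for $x>m+1$.
Concavity and Pascal's rule are used at the end of~\cite{ez} to compare the bounds for different $m$.
Here they supply the induction step itself.

\begin{lemma}[Two-point inequality]\label{twopoint}
Let $m\ge1$, $f=f_{m-1}$ and $0\le z\le y\le1$. Then at least one of the following holds:
\begin{itemize}
\item[(1)] $2f_m\bigl(\frac{y+z}2\bigr)\le f(y)+y$.
\item[(2)] $2f_m\bigl(\frac{y+z}2\bigr)\le f(y)+f(z)$, and $z>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\frac{y+z}2=b_m(x)$ with $0\le x\le m+1$, and put $Y=b_{m-1}(x)$ and $Z=b_{m-1}(x-1)$.
By \eqref{pascal} and \eqref{shift}, we have $Y+Z=y+z$ and
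$$ 2f_m\left(\tfrac{y+z}2\right)=b_{m-1}(x+1)+b_{m-1}(x)\le f(Y)+Y\le f(Y)+f(Z). $$
If $y\ge Y$, then (1) follows by monotonicity.
Otherwise $0\le Z<z\le y<Y$, and concavity gives $f(Y)+f(Z)\le f(y)+f(z)$, which proves (2).
\end{proof}

\subsection{Proof of the Main Bound}

\begin{prop}\label{main}
Let $m\ge1$, and let $A,B\subseteq G$ satisfy $\ip{A}=G$, $\mu(A)>(m+3)/2^{m+2}$ and $B\ne\varnothing$. Then
$$ \mu(A+B)\ge f_m(\mu(B)). $$
\end{prop}

\begin{proof}
We use induction on $m$, for all $n$ at once. The case $n=0$ is trivial, so assume that $n\ge1$ and that $A$ is $W$-compressed.
Lemma~\ref{half}, with $t=m+1$ and $j=m+3\le2t$, gives
$$ A_1\ne\varnothing,\qquad \ip{A_0}=W,\qquad \nu(A_0)\ge\frac{m+3}{2^{m+1}}. $$
It follows that every non-empty set $X$ contained in a single $W$-coset satisfies
\begin{equation}\label{step}
\nu(A_0+X)\ge f_{m-1}(\nu(X)).
\end{equation}
Indeed, if $m=1$, then $A_0=W$ and both sides equal $1$.
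If $m\ge2$, then $\nu(A_0)>(m+2)/2^{m+1}$, and \eqref{step} is the induction hypothesis in $W$,
applied to $A_0$ and a translate of $X$.

Translate $B$, if necessary, so that $y=\nu(B_0)$ is at least $z=\nu(B_1)$. In particular, $B_0\ne\varnothing$.
Inside $W$, the set $A+B$ contains $A_0+B_0$. Outside $W$, it contains both $A_1+B_0$ and $A_0+B_1$. Hence
\begin{align*}
2\mu(A+B)&\ge\nu(A_0+B_0)+\nu(A_1+B_0)\ge f_{m-1}(y)+y,\\
2\mu(A+B)&\ge\nu(A_0+B_0)+\nu(A_0+B_1)\ge f_{m-1}(y)+f_{m-1}(z)\qquad\text{if } z>0.
\end{align*}
Since $\mu(B)=\frac{y+z}2$, Lemma~\ref{twopoint} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{AB}]
Put $m=t-1$. The assumption $\mu(A)\le\frac34$ gives $m\ge1$,
and the maximality of $t$ gives $\mu(A)>(t+2)/2^{t+1}=(m+3)/2^{m+2}$.
By Pascal's rule, for every integer $l\ge0$,
$$ \frac1{2^t}\left(\sum_{i\le l}\binom ti+w\binom{t-1}l\right)
=\frac1{2^m}\left(\sum_{i<l}\binom mi+\frac{1+w}2\binom ml\right)=b_m\left(l+\frac{1+w}2\right). $$
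Taking $l=k$ shows that $\mu(B)=b_m(x)$ for $x=k+\frac{1+w}2\in[0,m+1]$.
Taking $l=k+1$ shows that the asserted lower bound is $b_m(x+1)=f_m(\mu(B))$, which is Proposition~\ref{main}.
The statement about equality follows from $D_1^t+D_k^t=D_{k+1}^t$.
\end{proof}

\end{document}
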